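\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{Matrix Painlev\'e systems of arbitrary order and the algebraic independence of their solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the matrix Painlev\'e systems of types I--VI and of arbitrary order $2n$, with generic parameters.
We prove that any distinct solutions are algebraically independent.
Hence these systems are strongly minimal, and none of their solutions can be expressed by linear equations, abelian functions and differential equations of order less than $2n$.
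\end{abstract}

\maketitle

\section{Introduction}

The classification of Fuchsian systems by the number of accessory parameters has produced many Painlev\'e systems of higher order.
Sakai \cite{Sak} determined those of order four, and Suzuki \cite{Su} completed the list in order six.
Both lists contain a member of the following series, due to Boalch \cite{B} and Kawakami \cite{K1}:
\[\begin{array}{l|l}
\text{Order}&\text{Spectral type}\\\hline
2&11,11,11,11\\
4&22,22,22,211\\
6&33,33,33,321\\
2n&(n,n),(n,n),(n,n),(n,n-1,1)
\end{array}\]
These are the sixth matrix Painlev\'e systems.
They degenerate to systems of types V, IV, III, II and I.
Each system describes $n$ Painlev\'e particles with an interaction of Calogero type \cite{T,BCR}, whose strength is a parameter $g$.

A basic question about such a list is whether its members define new functions.
For the generic Painlev\'e equations of second order, a very strong answer is known.
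They are irreducible in the sense of \cite{U}, and any distinct solutions are algebraically independent:
\[\begin{array}{|l|l|}\hline
\text{Equation}&\text{Proof of independence}\\\hline
P_{\rm I}&\text{Nishioka \cite{Ni}}\\
P_{\rm II},\ P_{\rm IV},\ P_{\rm V}&\text{Nagloo and Pillay \cite{NP}}\\
P_{\rm III},\ P_{\rm VI}&\text{Nagloo \cite{N}}\\\hline
\end{array}\]
In higher order, particular solutions have been constructed for special parameters; see for example \cite{M,DM,Su}.
To show that none exist for generic parameters, one has to exclude invariant subvarieties of every dimension.
To our knowledge, this has not been done for any matrix Painlev\'e system with $n\geq2$.

The aim of this article is to prove the independence theorem for all six types and all $n$.
It applies to every solution, and to solutions of different orders at the same time.

The proof has two parts.
We first construct a B\"acklund transformation $g\mapsto g+1$.
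An algebraic relation which holds for transcendental $g$ can be specialized to almost every integer, and the transformation carries it to a neighborhood of $g=0$.
There the particles decouple, so that a relation forces two of them to coincide.
We then show that such a coincidence cannot be deformed to $g\neq0$.

\begin{rem}\rm
Specializing a generic parameter to an infinite set of special values is an idea of \cite{NP,N}.
Schlesinger transformations \cite{JM} were used in \cite[Section 4.2]{BCR} to obtain solutions of type II with integer coupling from uncoupled ones.
Section \ref{Sec:BT} extends that construction to arbitrary coupling and to all types.
\end{rem}

\begin{rem}\rm
The first step of Section \ref{Sec:Multiple} reduces to clusters fixed by $SL_2$.
It is analogous to Verbitsky's argument for Hilbert schemes of K3 surfaces \cite{V}.
\end{rem}

\begin{rem}\rm
We treat neither special parameters nor the other spectral types of \cite{Sak,Su}.
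The analogous statement for arbitrary spectral types is false; see Section \ref{Sec:Other}.
\end{rem}

Section \ref{Sec:List} gives the Hamiltonians and the results.
Section \ref{Sec:Known} recalls the known theorems which we use.
The B\"acklund transformation is derived in Section \ref{Sec:BT}, and solutions with small coupling are studied in Section \ref{Sec:Small}.
The proofs are completed in Section \ref{Sec:Proof}.
Appendix \ref{App} describes the linear system of type I.

\section{List of Hamiltonians and results}\label{Sec:List}

In this section, we define the systems and state the main theorem.

\subsection{Hamiltonians}

For $n\times n$ matrices $Q,P$, put
\[
H=\kappa^{-1}\tr\{a_1(Q)Pa_2(Q)P+b(Q)P+c(Q)\},\qquad a=a_1a_2 .
\]
For type VI, we take $\kappa=t(t-1)$, $a_1=q(q-1)$, $a_2=q-t$ and
\[\begin{split}
b&=-(\alpha_1-1)q(q-1)-\alpha_3q(q-t)-\alpha_4(q-1)(q-t),\\
c&=\alpha_2(\alpha_0+\alpha_2)q,\qquad \alpha_0:=1-\alpha_1-2\alpha_2-\alpha_3-\alpha_4 .
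\end{split}\]
For the other types, we take $a_2=1$ and
\[\begin{array}{c|c|c|l|l}
\text{Type}&\kappa&a_1&b&c\\\hline
\rm V&t&q(q-1)&tq(q-1)+\alpha_1q+\alpha_2&\alpha_3tq\\
\rm IV&1&q&-q^2-tq+\alpha_1&\alpha_2q\\
\rm III&t&q^2&-q^2+\alpha_1q+t&\alpha_2q\\
\rm II&1&1&-q^2-t&\alpha_1q\\
\rm I&1&1&0&-q^3-tq
\end{array}\]
Throughout, the type is fixed, and $\alpha_1,\alpha_2,\ldots\in\C$ are algebraically independent over $\mathbb{Q}$.
The matrix equations
\begin{equation}\label{Eq:Ham}
\frac{dQ}{dt}=\frac{\partial H}{\partial P},\qquad \frac{dP}{dt}=-\frac{\partial H}{\partial Q}
\end{equation}
preserve $[P,Q]$.
They therefore define a system $\mathcal{H}_n$ on the affine variety
\[
\mathcal{C}_n=\{(Q,P,g)\mid \operatorname{rank}([P,Q]+g)\leq1\}/\!\!/GL_n ,
\]
with $dg/dt=0$.
The ring $\mathcal{R}_n=\C(t)[\mathcal{C}_n]$ is generated by $g$ and by the traces of finitely many words in $Q,P$.
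We refer to the traces of words simply as \emph{traces}.

Let $(K,\partial)$ be a differential field containing $(\C(t),d/dt)$.
A \emph{solution} of $\mathcal{H}_n$ in $K$ is a differential $\C(t)$-homomorphism $y:\mathcal{R}_n\to K$.
The image of $g$ is its \emph{coupling}, and $L(y)$ denotes the field generated over $L$ by the image of $y$.
Thus conjugate solutions of \eqref{Eq:Ham} are identified.

\subsection{Results}

\begin{thm}\label{Thm:Main}
Let $g\in\C$ be transcendental over $\mathbb{Q}(\alpha_1,\alpha_2,\ldots)$.
Let $y^{(1)},\ldots,y^{(s)}$ be distinct solutions in $K$ of $\mathcal{H}_{n_1},\ldots,\mathcal{H}_{n_s}$ with coupling $g$.
\begin{enumerate}
\item We have $\td_{\C(t)}\C(t)(y^{(1)},\ldots,y^{(s)})=2(n_1+\cdots+n_s)$.
\item The same equality holds over every differential field $L$ with $\C(t)\subset L\subset K$, provided that no $y^{(i)}$ is algebraic over $L$.
\end{enumerate}
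\end{thm}

The case $s=1$ of (2) is the strong minimality of $\mathcal{H}_n$.

\begin{cor}\label{Cor:Main}
Let $\C(t)=L_0\subset\cdots\subset L_r$ be differential fields with field of constants $\C$.
Suppose that each step is strongly normal or has transcendence degree less than $2n$.
Then, for $g$ as above, every solution of $\mathcal{H}_n$ has transcendence degree $2n$ over $L_r$.
\end{cor}

Strongly normal extensions include those defined by linear equations and by abelian functions.
So there are no algebraic or hypergeometric solutions.
For $n\geq2$, there are also no solutions in terms of Painlev\'e transcendents of second order, whatever their types and parameters.

\section{Painlev\'e equations and linear systems}\label{Sec:Known}

In this section, we recall known results and draw two consequences from them.

\subsection{The case $n=1$}

We write $h(q,p)$ for the Hamiltonian of $\mathcal{H}_1$ and put $\xi=(h_p,-h_q)$.
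The system $\partial y=\xi(y)$ for $y=(q,p)$ is the Hamiltonian form of a Painlev\'e equation.

\begin{thm}[\cite{Ni,NP,N}]\label{Thm:Ind}
If $y_1,\ldots,y_r$ are distinct solutions of $\partial y=\xi(y)$, then $K_0=\C(t)(y_1,\ldots,y_r)$ has transcendence degree $2r$ over $\C(t)$.
\end{thm}

\begin{thm}[\cite{C,CL,CD}]\label{Thm:Mal}
The Malgrange--Galois groupoid of the Painlev\'e equation induces, on the planes $t=\mathrm{const}$, the full pseudogroup of area preserving transformations.
\end{thm}

In \cite{CD}, the parameters lie outside a countable union of proper subvarieties.
An automorphism of $\C$ transfers the result to all algebraically independent parameters.

The groupoid preserves every rational geometric structure which is invariant under the flow.
But $SL_2$ fixes no nonzero binary form of positive degree, and no affine connection is preserved by all area preserving germs.
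Hence \emph{the flow preserves no nonzero rational symmetric form of positive degree and no rational affine connection} on these planes.

We need this fact over the algebraic closure $\overline{K_0}$.
Theorem \ref{Thm:Ind} first gives
\begin{equation}\label{Eq:Darboux}
\text{no nonconstant }F\in\C(t)[y_1,\ldots,y_r]\text{ divides }\partial F .
\end{equation}
Indeed, a prime factor of such an $F$ would define $r$ solutions generating a field of odd transcendence degree.

For a homogeneous form $\mu$ in $w=(w^1,w^2)$, put
\[
(\nabla\mu)(w)=(\partial\mu)(w)+d\mu_w(D\xi(y_1)\,w),
\]
where $\partial$ acts on the coefficients.
This is the Lie derivative along the flow.
We consider the equations
\begin{equation}\label{Eq:Tensor}
\nabla\mu=0\quad(\mu\neq0,\ \deg\mu>0),\qquad\qquad \nabla\mu=D^3h(y_1)\quad(\deg\mu=3).
\end{equation}
Suppose that one of them has a solution over $\overline{K_0}$.
Taking the product or the average of its conjugates, we get a solution over $K_0$.
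By \eqref{Eq:Darboux}, $\nabla$ raises the order of every pole.
Hence $\mu$ is a polynomial in $y_1$ and $y'=(y_2,\ldots,y_r)$.

Expand $\mu$ in monomials of $y_1$ and $w$.
By \eqref{Eq:Tensor}, the coefficients and $1$ span a $\partial$-stable $\C(t)$-subspace of $\C(t)[y']$.
Let $F_1,\ldots,F_d$ be a basis of it.
Take $d$ independent copies $y'_1,\ldots,y'_d$ of $y'$.
The nonzero polynomial $\det(F_i(y'_j))$ divides its derivative, so it lies in $\C(t)$.
If $d\geq2$, it vanishes for $y_1'=y_2'$, which is absurd.
Thus $\mu$ is independent of $y'$.

In the first case of \eqref{Eq:Tensor}, $\mu$ is now an invariant symmetric form.
In the second case, raise one index by the area form.
The Lie derivative of a connection $\Gamma$ is $\nabla\Gamma+D^2\xi$, so a constant multiple of $\mu$ is an invariant connection.
Both are impossible, and we obtain

\begin{lem}\label{Lem:Tensor}
Neither equation of \eqref{Eq:Tensor} has a solution over $\overline{K_0}$.
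In particular, $\partial\delta=D\xi(y_1)\delta$ has no nonzero solution in $\overline{K_0}^{\,2}$.
\end{lem}

\subsection{Calogero--Moser spaces}

The part $g\neq0$ of $\mathcal{C}_n$ is smooth, with irreducible fibers $\mathcal{C}_n(g)$ of dimension $2n$ \cite{W}.
On a dense open set we can take
\begin{equation}\label{Eq:CM}
Q=\operatorname{diag}(q_1,\ldots,q_n),\qquad P_{jj}=p_j,\qquad P_{jl}=\frac{g}{q_l-q_j}\quad(j\neq l).
\end{equation}
The $y_j=(q_j,p_j)$ are canonical coordinates \cite{KKS}, and
\begin{equation}\label{Eq:Particles}\begin{split}
&H=\sum_jh(y_j)+\frac{g^2}{\kappa}\sum_{j<l}V(q_j,q_l),\\
&V(q,q')=-\frac{a_1(q)a_2(q')+a_1(q')a_2(q)}{(q-q')^2}.
\end{split}\end{equation}
If $g=0$, then $Q$ and $P$ are simultaneously triangularizable \cite{L}.
So the points of $\mathcal{C}_n(0)$ are the unordered $n$-tuples of points of the plane, and $\mathcal{C}_n$ is irreducible.

Let $g\neq0$, and divide the eigenvalues of $Q$ into two groups without a common value.
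Let $Q_1,P_1$ be the diagonal blocks of $Q,P$ on the generalized eigenspace of the first group, of dimension $m$.
They define a point of $\mathcal{C}_m(g)$, which we call a \emph{cluster}.
Put $U(q)=\sum_lV(q,q_l)$, where $q_l$ runs over the second group with multiplicities.

\begin{lem}\label{Lem:Cluster}
Along a solution, the traces of $(Q_1,P_1)$ evolve according to \eqref{Eq:Ham} with the Hamiltonian $H(Q_1,P_1)+\kappa^{-1}g^2\tr U(Q_1)$.
\end{lem}

Indeed, this follows from \eqref{Eq:Particles} when all eigenvalues are distinct.
It is an identity between regular functions on the variety of points with a chosen division.
That variety is \'etale over $\mathcal{C}_n(g)$, so the general case follows by density.

\subsection{Linear systems}\label{Sec:Lax}

The system $\mathcal{H}_n$ describes isomonodromic deformations of a linear system $\partial_x\Psi=A(x)\Psi$ of size $2n$, whose blocks are polynomials in $Q,P$ \cite{K1,K2,BCR}.
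For types VI--II, we use the following spectral types:
\[\begin{array}{c|l}
\rm VI&nn,\ nn,\ nn,\ n\;n{-}1\;1\\
\rm V&nn,\ nn,\ (n)(n{-}1\;1)\\
\rm IV&nn,\ ((n))((n{-}1\;1))\\
\rm III&(n)(n),\ (n)(n{-}1\;1)\\
\rm II&(((n)))(((n{-}1\;1)))
\end{array}\]
The last singular point is $x=\infty$.
Put $z=1/x$ for these types and $z=x^{-1/2}$ for type I.
We regard the linear system as a connection on a trivial bundle $E$.
It has the following properties.

\begin{enumerate}
\item[(a)] Along the flow, it is compatible with a system $\partial_t\Psi=B(x)\Psi$, where $B$ is rational in $x$.
\item[(b)] Suppose that $ng$ is not a nonzero integer.
The formal normal forms are those of $n$ copies of the classical $2\times2$ system, with one change.
On a summand $\C[[z]]^n$ of the completion of $E$ at $\infty$, the connection is a scalar connection plus $\pm[P,Q]\,dz/z$.
The coefficients of the normalizing transformation are regular in $(Q,P)$.
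For diagonal $Q,P$, the transformation respects the decomposition into $2\times2$ systems.
\item[(c)] For generic $g$, the moduli space of systems with these normal forms is irreducible, and $\mathcal{C}_n(g)$ maps to it birationally.
\end{enumerate}

For types VI--II, the parametrization and the normal forms are those of \cite{K1}, and the irreducibility in (c) is proved in \cite{CB,H}.
For type I, the summand in (b) is the whole completion; this type is treated in Appendix \ref{App}.

\section{Derivation of the B\"acklund transformation}\label{Sec:BT}

In this section, we construct a birational symmetry of $\mathcal{H}_n$ which shifts $g$ by one.

\subsection{Shift of the exponents}

For $g\neq0$, the eigenvalues of $[P,Q]$ are $-g,\ldots,-g,(n-1)g$.
Let $v$ be an eigenvector for the last one.
We replace the summand in (b) by the lattice
\begin{equation}\label{Eq:Lattice}
z\,\C[[z]]^n+z^{1-n}\C[[z]]\,v .
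\end{equation}
This defines a bundle $E'$ of degree zero.
The exponents change by $\pm(1,\ldots,1,1-n)$.
Hence the connection on $E'$ has the normal forms belonging to $g'=g\pm1$, with a fixed sign.
For generic $g$, the opposite shift recovers $E$.

\subsection{Triviality of the bundle}

We show that $E'$ is trivial at a generic point of $\mathcal{C}_n$.
In the coordinates \eqref{Eq:CM}, we have $v={}^t(1,\ldots,1)$, so the family $E'$ extends to $g=0$.
Triviality is an open condition, and it is enough to check it there.

At $g=0$, $E$ is the direct sum of the $2\times2$ systems $E_j$ attached to $y_1,\ldots,y_n$.
Let $\psi_j$ be the generator of the summand $\C[[z]]$ of $E_j$ given by (b), so that $v=\sum_j\psi_j$.
Replacing $\psi_j$ by $z\psi_j$ defines a sublattice $E_j^-$ of colength one.
Choose a constant basis of $E_j$ in which $E_j^-$ consists of the sections whose first component vanishes at $\infty$.

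The first component of the formal solution belonging to $\psi_j$ is, up to a constant factor,
\[
u=e(x)f,\qquad f=1+f_1(y_j)z+f_2(y_j)z^2+\cdots,
\]
where $e(x)$ depends only on the normal form.
For a Laurent polynomial $\phi(z)$, the first component of $\phi\psi_j$ is a nonzero constant multiple of $\phi f$.
For type I, it is such a multiple of the even part of $\phi f$.

The function $u$ satisfies the classical scalar equation \cite{O}
\[
\pi(x)(u''+c_1u'+c_2u)=\Bigl(\varepsilon-\frac{\pi(\lambda)\nu}{x-\lambda}\Bigr)u .
\]
Here $\pi$ is the polynomial defining the finite poles, and $(\lambda,\nu)$ are birational coordinates on the family of $2\times2$ systems.
The functions $c_1,c_2$ are independent of $\nu$, and the accessory parameter $\varepsilon$ is a polynomial of degree two in $\nu$.
After conjugation by $e(x)$, the operator on the left sends $z^i$ to $\gamma_iz^{i-1}+O(z^i)$.
We have $\gamma_i\neq0$ for $i\geq1$, since the system is not resonant.
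Thus
\[
\gamma_if_i=\varepsilon f_{i-1}+\sum_{l<i}\beta_{il}f_l,\qquad \deg_\nu\beta_{il}\leq1 .
\]
It follows that $\deg_\nu f_i=2i$.
Hence $f_0=1,f_1,\ldots,f_{n-1}$ are linearly independent, and $\det(f_i(y_j))\neq0$ for generic $y_1,\ldots,y_n$.

Now let $\sigma=(\sigma_j)$ be a global section of $E'$ vanishing at $\infty$.
Its entries are polynomials in $x$.
By \eqref{Eq:Lattice},
\[
x\sigma_j\equiv\phi\psi_j\pmod{E_j^-},\qquad \phi=\sum_{i=0}^{n-1}\phi_iz^{-i},
\]
with $\phi$ independent of $j$.
The first component of $x\sigma_j$ has no constant term.
Therefore $\sum_i\phi_if_i(y_j)=0$ for all $j$, and $\phi=0$.
Then $x\sigma$ is regular at $\infty$, so $\sigma=0$.
A bundle of degree zero on $\mathbb{P}^1$ without nonzero sections vanishing at $\infty$ is trivial.

\subsection{Compatibility with the flow}

We now have a generically injective rational map from $\mathcal{C}_n(g)$ to the moduli space for $g'$.
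By (c), it defines a birational map $\mathcal{C}_n(g)\dashrightarrow\mathcal{C}_n(g')$, which is rational in $g$ and $t$.

Let $A'$ be the transform of the linear system of the generic solution.
It is obtained by a gauge transformation rational in $x$.
So it is compatible with a deformation equation rational in $x$.
Compare $\partial A'$ with the derivative of $A'$ along $\mathcal{H}_n$.
By (a), their difference has the form
\[
\delta A'=\partial_x\Xi+[\Xi,A'],
\]
with $\Xi$ rational in $x$.
It comes from a tangent vector to $\mathcal{C}_n(g')$, along which the normal forms are constant.
Hence, at each singular point, the same equation has a formal solution without pole.

Two solutions differ by a horizontal formal endomorphism, which has no pole because the exponents are not resonant.
So $\Xi$ has no pole on $\mathbb{P}^1$ and is constant.
By (c), the tangent vector is zero.
Taking the inverse map if necessary, we arrive at

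\begin{thm}\label{Thm:BT}
The fraction field of $\mathcal{R}_n$ has a differential automorphism over $\C(t)$ which sends $g$ to $g+1$.
\end{thm}

\section{Solutions with small coupling}\label{Sec:Small}

In this section, we study solutions over valued fields in which $|g|<1$.

\subsection{Bounded valuations}\label{Sec:Val}

We write Krull valuations multiplicatively.
A valuation of a differential field is called \emph{bounded} if it is trivial on $\C(t)$ and $|\partial f|\leq|f|$ for all $f$.
Any extension to the algebraic closure is again bounded \cite[Chapter 6]{ADH}.
The reason is that, in residue characteristic zero, a finite extension of the henselization is contained in one obtained from an unramified extension by adjoining radicals.
We always pass to the algebraic closure.
We denote by $\mathcal{O}$, $\mm$ and $k$ the valuation ring, its maximal ideal and the residue field.

Let $R$ be a differential domain, finitely generated as a $\C(t)$-algebra, and let $\epsilon\in R$ be a nonzero constant which is not a unit.
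The normalization of $R$ is stable under $\partial$ \cite{Se}.
A minimal prime over $\epsilon$ in it defines a discrete valuation.
A power of a uniformizer is $\epsilon$ times a unit, so this valuation is bounded.
Its residue field is algebraic over the fraction field of the image of $R$, and has transcendence degree $\td R-1$ over $\C(t)$.
We call it a \emph{valuation attached to $(R,\epsilon)$}.

Consider a point of $\mathcal{C}_m$ with traces in $\mathcal{O}$ and coupling in $\mm$.
Its reduction lies in $\mathcal{C}_m(0)$.
So there are $z_1,\ldots,z_m\in k^2$, its \emph{particles}, such that
\[
\tr F(Q,P)\equiv\sum_iF(z_i)\pmod\mm
\]
for every word $F$.
Suppose that the traces evolve, under a derivation $\partial'$ preserving $\mathcal{O}$ and $\mm$, by a matrix vector field with coefficients in $\mathcal{O}$.
Let $\zeta$ be the reduced scalar vector field.
Then $\sum_idF_{z_i}(\partial'z_i-\zeta(z_i))=0$ for every polynomial $F$.
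Differentials of polynomials can be prescribed independently at distinct points.
Hence
\begin{equation}\label{Eq:Reduction}
\partial'z_i=\zeta(z_i)\qquad(i=1,\ldots,m).
\end{equation}

\subsection{Integrality}

Consider a solution over a field with a bounded valuation.
Assume that $0<|g|<1$ and $\det a(Q)\neq0$.
We show that its traces are integral.

Fix an eigenvalue $q_0$ of $Q$, and define $e$ and $s$ as follows.
\begin{enumerate}
\item[(i)] If $|q_0-e|<1$ for a root $e$ of $a$, put $s=q_0-e$.
\item[(ii)] If $|q_0|>1$, put $e=0$ and $s=q_0$.
\item[(iii)] Otherwise, put $e=0$ and $s=1$.
\end{enumerate}
Let $(Q_1,P_1)$ be the cluster of the eigenvalues $q$ with $|q-q_0|<|s|$.
Put
\[
\varphi=\frac{b-\kappa\,\partial e}{2a},\qquad X=\frac{Q_1-e}{s},\qquad Y=\frac{a(q_0)}{s}\bigl(P_1+\varphi(Q_1)\bigr).
\]
All eigenvalues of $X$ are congruent to $x_0=(q_0-e)/s$.
Call a rational function of $X$ \emph{regular} if it is a quotient of polynomials over $\mathcal{O}$ whose denominator is a unit at $x_0$.
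By the Cayley--Hamilton theorem, its value at $X$ lies in $\mathcal{O}[X]$.
The functions $\tilde a_i=a_i(e+sX)/a_i(q_0)$ are regular and equal to $1$ at $x_0$.

By Lemma \ref{Lem:Cluster}, the traces evolve according to
\begin{equation}\label{Eq:Scaled}\begin{split}
\partial X&=\kappa^{-1}(\tilde a_1Y\tilde a_2+\tilde a_2Y\tilde a_1)+\theta_1X,\\
\partial Y&=S(Y)+\frac{a(q_0)}{s}\bigl(F(Q_1)-\kappa^{-1}g^2U'(Q_1)\bigr)+\theta_2Y .
\end{split}\end{equation}
Here $\theta_1,\theta_2\in\mathcal{O}$ are logarithmic derivatives, and $S$ is a noncommutative polynomial over $\mathcal{O}$ which is homogeneous of degree two in $Y$.
Moreover
\[
F=\partial_t\varphi-\kappa^{-1}(c-a\varphi^2)',
\]
where $\partial_t$ is taken with $q-e$ fixed.

In cases (i) and (ii), define $\rho_0$ by $\rho_0^2=a(q_0)F(q_0)/s$.
In case (iii), put $\rho_0=1$.
At each root $e$ of $a$, we have $b(e)\neq\kappa\,\partial e$.
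At infinity, $c-a\varphi^2$ has a pole of order $1,2,3,2,4,3$ for types VI, V, IV, III, II, I respectively.
It follows that
\[
|\rho_0|=|s|^{-1}\ \text{ in (i)},\qquad |\rho_0|=|s|\ \text{ in (ii)},
\]
except that $|\rho_0|=|s|^{1/2}$ in (ii) for type I.
In all cases $|a(q_0)/s^2|\leq|\rho_0|$, and $a(q_0)F(e+sX)/(s\rho_0^2)$ is regular.

To estimate $U$, put $d=q_l-q$ and write
\[
-V(q,q_l)=\frac{2a(q)}{d^2}+\frac{a'(q)}{d}+\frac{a_1''(q)a_2(q)}{2}.
\]
Outside the cluster, $|q_l-q_0|\geq|s|$.
Hence $U(e+sX)/\rho_0$ is regular.
The term containing $U'$ in \eqref{Eq:Scaled} is therefore $g^2\rho_0^2$ times a regular function.

Choose $\rho$ of minimal absolute value such that $|\rho|\geq|\rho_0|$ and all traces of $(X,Y/\rho)$ are integral.
This is possible because finitely many words generate the traces.
The coupling of this pair is $g\,a(q_0)/(s^2\rho)\in\mm$.

Suppose that $|\rho|>1$.
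Then $\partial'=\rho^{-1}\partial$ induces the zero derivation on $k$.
Apply \eqref{Eq:Reduction} to $(X,Y/\rho)$.
The first equation of \eqref{Eq:Scaled} shows that the second coordinate of every particle is zero.
The second equation then shows that $|\rho_0|<|\rho|$ in cases (i) and (ii).
This inequality is clear in case (iii).
But now every trace containing $Y/\rho$ lies in $\mm$, which contradicts the minimality of $\rho$.

Hence $|\rho|=1$.
Only case (iii) occurs, and the traces of every cluster $(Q_j,P_j)$ are integral.
Write $[P,Q]+g=vw$ with a column $v$ and a row $w$.
The off-diagonal blocks satisfy $P_{jl}Q_l-Q_jP_{jl}=v_jw_l$, and the spectra of $Q_j,Q_l$ are disjoint modulo $\mm$.
So $P_{jl}$ is an $\mathcal{O}$-linear combination of the matrices $Q_j^iv_jw_lQ_l^{i'}$.
Since $v_jw_j=[P_j,Q_j]+g$, every trace of $(Q,P)$ is a polynomial over $\mathcal{O}$ in traces of clusters.
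Thus we obtain

\begin{prop}\label{Prop:Integral}
Over a field with a bounded valuation, a solution with $0<|g|<1$ and $\det a(Q)\neq0$ has integral traces.
\end{prop}

\subsection{Multiple particles}\label{Sec:Multiple}

In the rest of this section, $y^{(1)},\ldots,y^{(s)}$ are distinct solutions with the same coupling $g\neq0$.
Let $R$ be the $\C(t)$-algebra generated by $g$ and their traces, and assume that $g$ is not a unit of $R$.
Take a valuation attached to $(R,g)$.
Every nonzero element has the absolute value of a rational power of $g$, which is a constant.

Let $y_1,\ldots,y_r$ be the distinct particles of all these solutions.
By \eqref{Eq:Reduction}, they solve the Painlev\'e equation.
Hence $k=\overline{K_0}$, and Theorem \ref{Thm:Ind} gives
\begin{equation}\label{Eq:Count}
\td_{\C(t)}R=2r+1 .
\end{equation}
It also shows that their first coordinates are distinct.

Suppose that $y_1$ occurs with multiplicity $m\geq2$ in one solution.
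Let $(Q_1,P_1)$ be the corresponding cluster.
Its projector is a polynomial in $Q$ over $\mathcal{O}$.
So the cluster has integral traces, and all its particles equal $y_1$.
Write
\[
(Q_1,P_1)=y+\eta Z,\qquad y=\tfrac1m(\tr Q_1,\tr P_1),\qquad Z=(Z^1,Z^2).
\]
We choose the constant $\eta\in\mm$ so that the traces of nonempty words in $Z$ are integral and not all in $\mm$.
This is possible, and $|g|\leq|\eta|^2$, because
\begin{equation}\label{Eq:Comm}
\tr[Z^1,Z^2]^2=m(m-1)g^2/\eta^4\neq0 .
\end{equation}

A cyclic word of length at most three in two letters is determined by its bidegree.
Hence the expansion of $H(y+\eta Z)$ up to $\eta^3$ is given by the Taylor coefficients of $h$.
Lemma \ref{Lem:Cluster} shows that the traces evolve according to
\[
\partial Z=D\xi(y)Z+\frac{\eta}{2}\sum_{i,l}\xi_{il}(y)\Bigl(Z^iZ^l-\frac1m\tr Z^iZ^l\Bigr)+O(\eta^2),
\]
where the subscripts denote partial derivatives.
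Put $Z_w=w^1Z^2-w^2Z^1$ and $\mu_j(w)=\tr Z_w^j$.
We define $\nabla$ as before, with $y$ in place of $y_1$.
Since $D\xi$ has trace zero, we get
\begin{equation}\label{Eq:Moments}
\nabla\mu_j=-\frac{j\eta}{2}\sum_{d,i,l}w^dh_{dil}(y)\tr\Bigl\{Z_w^{j-1}\Bigl(Z^iZ^l-\frac1m\tr Z^iZ^l\Bigr)\Bigr\}+O(\eta^2).
\end{equation}
By Lemma \ref{Lem:Tensor}, $\mu_j\equiv0\pmod\mm$ for every $j\geq1$.

If $|g|<|\eta|^2$, the coupling of $Z$ lies in $\mm$.
All power sums of its particles vanish, so the particles are zero.
This contradicts the choice of $\eta$.
We may therefore take $\eta^2=g$.

For $M=Z_w$ and $M'=Z_{w'}$, the congruence $\mu_4\equiv0$ gives
\[
2\tr M^2M'^2+\tr MM'MM'\equiv0 .
\]
Together with \eqref{Eq:Comm}, this yields
\[
\tr M^2M'^2\equiv-\frac16\tr[M,M']^2=-\frac{m(m-1)}{6}\det(w,w')^2 .
\]
Equivalently, the part of $\tr(Z_w^2Z^iZ^l)$ symmetric in $i,l$ is congruent to $-m(m-1)w^iw^l/6$.
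Substituting this and $\mu_2\equiv0$ into \eqref{Eq:Moments}, we find
\[
\nabla\mu_3\equiv\frac{m(m-1)}{4}\,\eta\,D^3h(y)\pmod{\eta\mm}.
\]

If some coefficient of $\mu_3$ is larger than $\eta$, divide $\mu_3$ by a constant having the size of its largest coefficient.
The reduction solves the first equation of \eqref{Eq:Tensor}.
Otherwise, a constant multiple of the reduction of $\mu_3/\eta$ solves the second one.
Both contradict Lemma \ref{Lem:Tensor}.
Hence we have

\begin{lem}\label{Lem:Simple}
The particles of each $y^{(i)}$ are distinct.
\end{lem}

\subsection{Common particles}

By Lemma \ref{Lem:Simple}, each solution has integral coordinates \eqref{Eq:CM}, which lift its particles.
They obey the Hamiltonian \eqref{Eq:Particles}.
Suppose that two of the solutions have a common particle.
For each common particle $y_j$, let $\delta_j\in\mm\times\mm$ be the difference of its two lifts.

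First assume that the two sets of particles coincide.
Some $\delta_j$ is nonzero, because the solutions are distinct.
Divide all $\delta_j$ by a constant having the size of the largest entry.
The reductions satisfy $\partial\delta=D\xi(y_j)\delta$, and one of them is nonzero.
This contradicts Lemma \ref{Lem:Tensor}.

Next assume that the sets differ, and let $y_1$ be common to them.
The same argument shows that $\delta_1/g^2$ is integral.
Its reduction $\delta=(\delta_q,\delta_p)$ satisfies
\begin{equation}\label{Eq:Source}
\partial\delta-D\xi(y_1)\delta=\Bigl(0,\ \kappa^{-1}\sum_{l\neq1}\epsilon_l\frac{\partial V}{\partial q_1}(q_1,q_l)\Bigr),
\end{equation}
where the $\epsilon_l\in\{0,\pm1\}$ are not all zero.
Averaging over conjugates, we may assume that $\delta\in K_0^2$.
By \eqref{Eq:Darboux}, $\delta$ has poles only along the divisors $q_1=q_l$, of order at most two.

Fix $l$ with $\epsilon_l\neq0$, and put $u=q_1-q_l$.
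Then $u^2\delta$ is regular at the generic point of the diagonal $y_1=y_l$.
Multiply the second component of \eqref{Eq:Source} by $u^3$ and restrict to this diagonal.
We get
\[
-2(u^2\delta_p)\,\partial u=4\epsilon_l\,a(q_1)/\kappa .
\]
But $\partial u$ vanishes on the diagonal and $a(q_1)$ does not.

Thus there is no common particle, and $r=n_1+\cdots+n_s$.
By \eqref{Eq:Count}, we arrive at

\begin{prop}\label{Prop:Local}
Let $R$ be generated over $\C(t)$ by distinct solutions of $\mathcal{H}_{n_1},\ldots,\mathcal{H}_{n_s}$ with a common coupling.
If the coupling is a nonzero nonunit of $R$, then $\td_{\C(t)}R=2(n_1+\cdots+n_s)+1$.
\end{prop}

\section{Absence of particular solutions}\label{Sec:Proof}

In this section, we combine Theorem \ref{Thm:BT} with Propositions \ref{Prop:Integral} and \ref{Prop:Local}.

\subsection{Invariant subvarieties}

Suppose that $\pp\neq0$ is a differential prime ideal of $\mathcal{R}_n$, and that $g$ is transcendental over $\C(t)$ modulo $\pp$.
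For all but finitely many integers $N\neq0$, the map $g:V(\pp)\to\mathbb{A}^1$ is smooth at some point over $N$.
Fix such an $N$ and the component of the fiber through that point.
Let $\mathcal{S}$ be the local ring of $\mathcal{R}_n$ at the generic point of this component.
It is regular, and $\mathcal{S}/\pp\mathcal{S}$ is a discrete valuation ring with uniformizer $g-N$.

To a nonzero $f\in\mathcal{S}$ we attach a pair $(i,j)$.
Here $i$ is its $\pp$-adic order, and $j$ is the $(g-N)$-adic order of its class in the free $\mathcal{S}/\pp\mathcal{S}$-module $\pp^i\mathcal{S}/\pp^{i+1}\mathcal{S}$.
With the lexicographic order, this defines a valuation of $\operatorname{Frac}\mathcal{R}_n$.
It is bounded, because $\partial$ preserves $\mathcal{S}$ and $\pp$, and $\partial(g-N)=0$.

By Theorem \ref{Thm:BT}, the same field is the fraction field of a differential subring $\mathcal{R}'\cong\mathcal{R}_n$ with coupling $g-N$.
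By Proposition \ref{Prop:Integral}, $\mathcal{R}'$ lies in the valuation ring.
The elements of $\mathcal{R}'$ with $i>0$, together with $0$, form a differential prime ideal $\pp'$.
It is nonzero, since the $\pp$-adic valuation is nontrivial on $\operatorname{Frac}\mathcal{R}'$.
It does not contain $g-N$, and $\pp'+(g-N)\subset\mm$.

Thus $\mathcal{R}'/\pp'$ is generated by one solution whose coupling is a nonzero nonunit.
Its transcendence degree is at most $2n$, which contradicts Proposition \ref{Prop:Local}.
Hence we obtain

\begin{prop}\label{Prop:Generic}
A solution $y:\mathcal{R}_n\to K$ whose coupling is transcendental over $\C(t)$ is injective.
\end{prop}

\subsection{Algebraic independence}

First let $y^{(1)},\ldots,y^{(s)}$ be distinct solutions whose common coupling $g$ is transcendental over $\C(t)$.
Let $R$ be the algebra which they generate.
For all but finitely many integers $N$, the element $g-N$ is not a unit of $R$.
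Take a valuation attached to $(R,g-N)$.

By Proposition \ref{Prop:Generic}, the birational transformation of Theorem \ref{Thm:BT} can be applied to each solution.
We get distinct solutions with coupling $g-N$ which generate the same field.
They are integral by Proposition \ref{Prop:Integral}.
So $g-N$ is not a unit of the algebra which they generate.
Proposition \ref{Prop:Local} gives
\begin{equation}\label{Eq:Final}
\td_{\C(t,g)}\operatorname{Frac}R=2(n_1+\cdots+n_s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Choose an algebraically closed field $C\subset\C$ containing the $\alpha_i$, such that $g$ is transcendental over $C$ and $\C$ is algebraic over $C(g)$.
There is an isomorphism $C\cong\C$ fixing the $\alpha_i$.
So \eqref{Eq:Final} holds with $C$ in place of $\C$.
Since $\C(t)$ is algebraic over $C(t,g)$, this proves (1).

For (2), let $W$ be the locus of $(y^{(1)},\ldots,y^{(s)})$ over $\overline{L}$, and put $d=\dim W$.
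It is defined over a field of finite transcendence degree $e$ over $\C(t)$.
Its ideal is differential, so the generic point of $W^r$ consists of $rs$ solutions.
They are distinct, because no $y^{(i)}$ is algebraic over $L$.
By (1), $2r(n_1+\cdots+n_s)\leq e+rd$ for every $r$.
Hence $d=2(n_1+\cdots+n_s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Main}]
By Theorem \ref{Thm:Main} (2), it suffices to show that no solution is algebraic over $L_r$.
This holds for $L_0$ by (1).
Assume it for $L_i$.
If $L_{i+1}/L_i$ has transcendence degree less than $2n$, it holds for $L_{i+1}$ by (2).

Let $L_{i+1}/L_i$ be strongly normal.
Its transcendence degree is finite, so the set $\Sigma$ of solutions in $\overline{L_{i+1}}$ is finite by (2).
For $F\in\mathcal{R}_n$, the polynomial $\prod_{y\in\Sigma}(T-y(F))$ has coefficients in $L_{i+1}$.
They are fixed by the differential Galois group, so they lie in $L_i$.
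Then every element of $\Sigma$ is algebraic over $L_i$, and $\Sigma$ is empty.
\end{proof}

\subsection{Remark: other spectral types}\label{Sec:Other}

Take rigid Fuchsian systems of types $\{11,11,11\}$ and $\{21,111,111\}$ with disjoint sets of singular points.
Their tensor product has the non-rigid type
\[
\{33,33,33,42,222,222\},
\]
whose multiplicities have no common divisor.
After an addition, it realizes generic exponents of this type.
Its monodromy is constant when the six points move, because both factors are rigid.
So the Painlev\'e system of this type has an algebraic solution for generic parameters.
An extension of Theorem \ref{Thm:Main} to all spectral types must allow for such exceptions.

\appendix

\section{Linear system of type I}\label{App}

In this appendix, we check the properties of Section \ref{Sec:Lax} for
\[
A=\begin{pmatrix}P&x-Q\\x^2+xQ+Q^2+t&-P\end{pmatrix},\qquad
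B=\begin{pmatrix}0&1\\x+2Q&0\end{pmatrix}.
\]
The compatibility condition is $dQ/dt=2P$, $dP/dt=3Q^2+t$, which gives (a).

Let $z^{-1}$ act as $J=\left(\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\right)$.
Then $\C[[1/x]]^{2n}=\C[[z]]^n$.
In the $z$-adic filtration,
\[
A=z^{-3}+O(z^{-1}),\qquad A^2=x^3+tx+\Lambda z^{-1}+O(1),\qquad \Lambda=[Q,P].
\]
The terms which anticommute with $z$ are removed successively by gauge transformations.
We obtain a connection over $\C((z))$ with the matrix
\[
\bigl(z^{-3}+\tfrac t2z+\tfrac12(\Lambda+\mathrm{const})z^2+O(z^3)\bigr)dx .
\]
The last term is holomorphic in $z$, and it can be removed in the absence of resonance.
Since $z^2dx=-2\,dz/z$, this proves (b).
The same reduction applies to $A^0=(x+\frac{t}{2x})J+\frac{\Lambda}{2x}$.

Conversely, let $A=A_2x^2+A_1x+A_0$ be equivalent to $A^0$ over $\C[[1/x]]$.
After a constant conjugation,
\[
A_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
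A^2=x^3+tx+x\begin{pmatrix}0&0\\\Lambda&0\end{pmatrix}+O(1)\quad(x\to\infty).
\]
The coefficient of $x^3$ gives $A_1=\left(\begin{smallmatrix}0&1\\Q&0\end{smallmatrix}\right)$, after a unique conjugation by a block lower unipotent matrix.
The coefficients of $x^2$ and $x$ then give
\[
A_0=\begin{pmatrix}P&-Q\\Q^2+t&-P\end{pmatrix},\qquad [Q,P]=\Lambda .
\]
The pair $(Q,P)$ is unique up to conjugation, which proves (c).

\end{document}
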